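\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{mainthm}{\textsc{Theorem}}
\newtheorem{mainprop}{\textsc{Proposition}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\igeo}{\iota_{\mathrm{geo}}}

\title{The dihedral Bott-type iteration formula by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bott's formula of 1956 splits the index of an iterated closed geodesic into
contributions labelled by roots of unity. In 2017 Hu, Portaluri and Yang obtained
its analogue for Hamiltonian systems with dihedral symmetry, by decomposing the
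spectral flow of a path of differential operators.

We give a short finite-dimensional proof of their formula, with no non-degeneracy
assumption. One explicit symplectic embedding of $\C^{2m}$ into $(\C^{2m})^n$,
followed by the discrete Fourier transform, produces all of its terms. The only
facts quoted are four basic properties of the Maslov index. No spectral flow,
crossing form or positive perturbation is needed.

\medskip\noindent
\textbf{AMS Subject Classification:} 53D12, 37C80.

\noindent
\textbf{Keywords:} Maslov index, Bott iteration formula, dihedral group,
anti-symplectic involution.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

Many periodic orbits, such as the figure-eight solution of Chenciner and
Montgomery \cite{CM00}, are found by imposing a finite symmetry group. Such an
orbit is determined by a short arc, and an iteration formula computes its index
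from that arc alone.

The first formula of this kind is due to Bott \cite{Bot56}. Long \cite{Lon99}
extended it to arbitrary symplectic paths, and Hu and Sun \cite{HS09} to orbits
with a cyclic or a brake symmetry. The index theory of brake orbits was developed
by Long, Zhang and Zhu \cite{LZZ06}, and its Bott-type formulas by Liu and Zhang
\cite{LZ14}. The dihedral formula, which is our subject, is Theorem~1 of Hu,
Portaluri and Yang \cite{HPY17}.

Two methods are available for results of this type. The first, used in
\cite{HS09,HPY17} and generalized by Hu and Wu \cite{HW18}, passes to unbounded
selfadjoint operators. It splits their spectral flow under the group, and applies
the theorem ``spectral flow equals Maslov index'' \cite[Theorem~2.5]{HS09} to each
summand. The second is the direct method of Wu and Zhu \cite{WZ18}, which derives a
splitting of indices from a splitting of nullities. The link between the two
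splittings is provided by positive paths, along which the index is a sum of
nullities; see \cite[Lemma~2.2]{HW18} for a version with spectral flow. This
requires a monotonicity argument for the terms of the formula, in addition to the
computation of the null spaces.

Here we show that the linear algebra suffices. The usual identification of the
null spaces extends to a symplectic embedding of the whole phase space, given by
Formula \eqref{eq:f}, which respects both Lagrangian subspaces. The equality of
the indices then follows from additivity under direct sums. We have not found this
embedding in the literature. The other ingredients are known. The Fourier
decomposition goes back to Bott. Writing a reversible monodromy as a product of
two involutions is classical (see \cite{FvK12} for index computations with the
powers of such a monodromy). Lemma~\ref{lem:embedding} is an elementary relative
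of the invariance of the Maslov index under symplectic reduction
\cite[Proposition~2.3.3]{BZ18}, and is proved below from scratch.

\subsection{Equivariant set-up and main results}

Let $V=\C^{2m}$ carry the form $\omega(x,y)=\langle Jx,y\rangle$, where
$J=\left[\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right]$ and
$\langle\cdot,\cdot\rangle$ is the Hermitian product, and put
$\overline V=(V,-\omega)$. By a \emph{symplectic space} we mean a finite direct
sum of copies of $V$ and $\overline V$. The graph $\Gr(g)=\{(x,gx)\}$ of a
symplectic matrix is Lagrangian in $\overline V\oplus V$. All paths are
continuous. We write $\mu(\ell_1,\ell_2)$ for the Cappell--Lee--Miller index of a
path of pairs of Lagrangian subspaces. The four properties of $\mu$ that we use
are stated in Appendix~\ref{app}.

A \emph{reflection} of a symplectic space is a linear involution $\rho$ that
changes the sign of the symplectic form. Its eigenspaces
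$V_\pm(\rho)=\ker(\rho\mp I)$ are isotropic and complementary, hence Lagrangian.
They are the ranges of the projections $\frac12(I\pm\rho)$, so they depend
continuously on $\rho$.

Fix $n\geq1$. We index the entries of $X=(x_0,\dots,x_{n-1})\in V^n$ modulo $n$.
Two reflections $a,b$ of $V$ define two reflections of $V^n$ by
\begin{equation}\label{eq:tilde}
(\widetilde aX)_j=a\,x_{-j},\qquad (\widetilde bX)_j=b\,x_{-1-j}.
\end{equation}
The core of the paper is the following statement.

\begin{mainprop}[\textbf{An iteration formula for two reflections}]\label{prop}
Let $a,b$ be paths of reflections of $V$. Then $r=a(ab)^n$ is a path of
reflections, and
\[
\mu\big(V_\pm(r),V_\pm(a)\big)
=\mu\big(V_\pm(\widetilde b),V_\pm(\widetilde a)\big).
\]
\end{mainprop}

We turn to Hamiltonian systems. Let $T>0$ and let $M,N$ be unitary $2m\times2m$
matrices with
\[
MJ=JM,\qquad NJ=-JN,\qquad N^2=I,\qquad MN=NM^{-1}.
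\]
Put $Q=M^n$. Let $B(t)$, $t\in\R$, be a path of Hermitian matrices such that
\begin{equation}\label{eq:B}
B(t)M=MB(t+T/n),\qquad B(t)N=NB(T/n-t),
\end{equation}
and let $\gamma$ solve $\dot\gamma=JB\gamma$, $\gamma(0)=I$. In the application,
$B(t)=D^2H(t,z(t))$, where $H$ is a $\mathcal C^2$ Hamiltonian with
$H(t-T/n,Mx)=H(t,x)=H(T/n-t,Nx)$ and $z$ is a symmetric solution, that is,
$z(t)=Mz(t+T/n)=Nz(T/n-t)$. Differentiating the symmetries of $H$ twice gives
\eqref{eq:B}.

\begin{defn}
With $L=\{(Qy,y):y\in V\}$ and $L^\pm=V_\pm(MN)\times V_\pm(NM^{n-1})$, the
\emph{geometric indices} are
\[
\igeo=\mu\big(L,\Gr(\gamma(t));\,t\in[0,T]\big),\qquad
\igeo^\pm=\mu\big(L^\pm,\Gr(\gamma(t));\,t\in[0,T/2]\big).
\]
\end{defn}

\begin{rem}
This is the setting of \cite{HPY17}, where the dihedral group acts by
$z\mapsto Mz(\cdot+T/n)$ and $z\mapsto Nz(T/n-\cdot)$ on functions with
$z(t)=Qz(t+T)$. Two points of notation in the first arXiv version must be read in
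accordance with this action, as the proof given there requires. The subspace called
$\Gr(Q)$ there is the boundary condition $z(0)=Qz(T)$, that is, our $L$. The
reversal symmetry of $H$, printed there with $T-t$, is the one with $T/n-t$.
\end{rem}

\begin{mainthm}[\textbf{The dihedral Bott-type formula}
{\cite[Theorem~1]{HPY17}}]\label{thm}
Let $\zeta=e^{2\pi i/n}$, $\widetilde\gamma=\mathrm{diag}(\gamma,\gamma)$ and
\[
P=\begin{bmatrix}0&MN\\ MN&0\end{bmatrix},\qquad
Q_k=\begin{bmatrix}0&\zeta^{-k(n-1)}N\\ \zeta^{k(n-1)}N&0\end{bmatrix}.
\]
Then $\igeo=\igeo^++\igeo^-$. Moreover, with $t$ running over $[0,T/(2n)]$ in
every term:
\begin{itemize}
\item[(i)] if $n$ is odd,
\[
\igeo^\pm=\mu\big(V_\pm(N),\gamma(t)V_\pm(MN)\big)
+\sum_{k=1}^{(n-1)/2}\mu\big(V_\pm(Q_k),\widetilde\gamma(t)V_\pm(P)\big);
\]
\item[(ii)] if $n$ is even,
\begin{multline*}
\igeo^\pm=\mu\big(V_\pm(-N),\gamma(t)V_\pm(MN)\big)
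+\mu\big(V_\pm(N),\gamma(t)V_\pm(MN)\big)\\
+\sum_{k=1}^{n/2-1}\mu\big(V_\pm(Q_k),\widetilde\gamma(t)V_\pm(P)\big).
\end{multline*}
\end{itemize}
\end{mainthm}

\section{Symplectic preliminaries}

This section contains our only tool: a pair of Lagrangian paths keeps its index
when it is embedded in a larger pair that has no additional intersection. The
parameter of the paths is omitted, and hypotheses are understood to hold for each
of its values.

\begin{lem}\label{lem:embedding}
Let $(W,\omega)$ and $(W',\omega')$ be symplectic spaces, let $h:W\to W'$ be a
path of linear maps with isotropic range, and put $f(x)=(x,hx)$. Let
$\ell_1,\ell_2$ be Lagrangian paths in $W$, and $\Lambda_1,\Lambda_2$ Lagrangian
paths in $W\oplus W'$, such that
\[
f(\ell_1)\subset\Lambda_1,\qquad f(\ell_2)\subset\Lambda_2,\qquad
\Lambda_1\cap\Lambda_2\subset f(W).
\]
Then $\mu(\Lambda_1,\Lambda_2)=\mu(\ell_1,\ell_2)$.
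\end{lem}

\begin{proof}
Define $h^\dagger:W'\to W$ by $\omega(x,h^\dagger y)=\omega'(hx,y)$. The map
$K(x,y)=(-h^\dagger y,hx)$ is skew-adjoint for $\omega\oplus\omega'$, so $e^K$ is
a symplectic path. Since $h$ has isotropic range, $h^\dagger h=0$. Hence
$K^2(x,0)=0$ and $e^K(x,0)=f(x)$. Replacing $\Lambda_i$ by $e^{-K}\Lambda_i$
(Property~II), we may assume that $f(x)=(x,0)$.

If $(x,y)\in\Lambda_i$, then $x$ is $\omega$-orthogonal to $\ell_i$, so
$x\in\ell_i$ and $(0,y)\in\Lambda_i$. Thus $\Lambda_i=\ell_i\oplus\ell_i'$ with
$\ell_i'$ Lagrangian in $W'$. The path $\ell_i'$ is continuous, being the
Hermitian orthogonal complement of $\ell_i$ in $\Lambda_i$. The last hypothesis
says that $\ell_1'\cap\ell_2'=0$, and Properties~III and~IV give the result.
\end{proof}

As a first use we recover a standard identity (cf.\ \cite{RS93}).

\begin{cor}\label{cor:graph}
For a reflection $a$ of $V$, a Lagrangian $\ell\subset V$ and a symplectic path
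$g$,
\[
\mu\big(V_\pm(a)\times\ell,\Gr(g)\big)=\mu\big(\ell,gV_\pm(a)\big).
\]
\end{cor}

\begin{proof}
The map $h=\frac12(I\pm a)g^{-1}:V\to\overline V$ has the isotropic range
$V_\pm(a)$. Put $f(y)=(hy,y)$; the order of the summands is immaterial by
Property~II. Then $f(\ell)\subset V_\pm(a)\times\ell$, and $f(gx)=(x,gx)$ for
$x\in V_\pm(a)$. So $f$ maps $gV_\pm(a)$ into $\Gr(g)$, and its range contains
$(V_\pm(a)\times\ell)\cap\Gr(g)$. Lemma~\ref{lem:embedding} applies.
\end{proof}

\section{An iteration formula for two reflections}

We now write down the embedding announced in the Introduction.

\paragraph{Proof of Proposition \ref{prop}.}
The map $A=ab$ is symplectic and $aAa=A^{-1}$, so $r=aA^n$ is a reflection.
Replacing $(a,b)$ by $(-a,-b)$ changes the signs of $a,r,\widetilde a,\widetilde
b$, so it is enough to treat the sign $+$. Let $p=\frac12(I+r)$ be the projection
onto $V_+(r)$, and define $f:V\to V^n$ by
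\begin{equation}\label{eq:f}
f(x)=\big(x,\;Apx,\;A^2px,\;\dots,\;A^{n-1}px\big).
\end{equation}
The last $n-1$ entries form a map with isotropic range, because
$\omega(A^jpx,A^jpy)=\omega(px,py)=0$. For $v\in V_+(r)$ we have $av=arv=A^nv$.
Since $b=aA$, it follows that
\begin{equation}\label{eq:flip}
a\,A^jv=A^{n-j}v,\qquad b\,A^jv=A^{n-1-j}v .
\end{equation}
We check the three inclusions required by Lemma~\ref{lem:embedding}.
\begin{itemize}
\item If $x\in V_+(r)$, then $f(x)=(A^jx)_{0\leq j<n}$. This vector is fixed by
$\widetilde b$, by the second identity in \eqref{eq:flip}.
\item If $x\in V_+(a)$, then $f(x)$ is fixed by $\widetilde a$. For the entry
$j=0$ this is the equation $ax=x$. For the other entries it is the first identity
in \eqref{eq:flip}, with $v=px$.
\item If $X$ is fixed by both $\widetilde a$ and $\widetilde b$, then
$x_{j+1}=ax_{-1-j}=Ax_j$ for every $j$. Hence $x_j=A^jx_0$ and $A^nx_0=x_0$. Thus
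$rx_0=ax_0=x_0$, so $px_0=x_0$ and $X=f(x_0)$.
\end{itemize}
Lemma~\ref{lem:embedding} now gives the formula. \qed

\section{The dihedral Bott-type formulas}

It remains to express the geometric indices through two reflections and to put
$\widetilde a,\widetilde b$ in block diagonal form.

\subsection{Hamiltonian systems}

Put $\tau=T/(2n)$. For $s\in[0,1]$ let $\gamma_s$ solve
$\dot\gamma_s=sJB\gamma_s$, $\gamma_s(0)=I$. Consider the reflections
\[
a=MN,\qquad b_s=\gamma_s(\tau)^{-1}N\gamma_s(\tau),\qquad r_s=a(ab_s)^n .
\]

\begin{lem}\label{lem:monodromy}
We have $Q\gamma_s(T)=ar_s$ and $\gamma_s(T/2)^{-1}NM^{n-1}\gamma_s(T/2)=r_s$.
\end{lem}

\begin{proof}
Let $A=M\gamma_s(2\tau)$, and note that $N\gamma_s(2\tau)=aA$. By \eqref{eq:B},
the functions $M\gamma_s(t+2\tau)$ and $N\gamma_s(2\tau-t)$ solve the same
differential equation as $\gamma_s$. Uniqueness and induction on $j\geq0$ give
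\[
M^j\gamma_s(t+2j\tau)=\gamma_s(t)A^j,\qquad N\gamma_s(2\tau-t)=\gamma_s(t)\,aA .
\]
In particular $Q\gamma_s(T)=A^n$, and for $j\geq1$
\[
NM^{j-1}\gamma_s(j\tau)=N\gamma_s(2\tau-j\tau)A^{j-1}=\gamma_s(j\tau)\,aA^j .
\]
The case $j=1$ says that $b_s=aA$. Hence $r_s=aA^n$, which gives the first
identity. The case $j=n$ is the second.
\end{proof}

\paragraph{Proof of Theorem \ref{thm}.}
For $t_0>0$, the map $(s,t)\mapsto\gamma_s(t)$ equals $I$ on the sides $s=0$ and
$t=0$ of the rectangle $[0,1]\times[0,t_0]$. Its restrictions to the other two
sides, $t\mapsto\gamma(t)$ and $s\mapsto\gamma_s(t_0)$, are therefore homotopic
with fixed endpoints. By Property~I we may replace the first path by the second in
every index of the theorem. From now on all paths are parametrized by $s\in[0,1]$.

\smallskip\noindent\emph{The indices $\igeo^\pm$.}
Corollary~\ref{cor:graph}, Property~II and Lemma~\ref{lem:monodromy} give
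\begin{equation}\label{eq:ipm}
\igeo^\pm=\mu\big(V_\pm(NM^{n-1}),\gamma_s(T/2)V_\pm(a)\big)
=\mu\big(V_\pm(r_s),V_\pm(a)\big).
\end{equation}

\smallskip\noindent\emph{The index $\igeo$.}
The symplectic map $(x,y)\mapsto(x,Qy)$ sends $L$ to $\Gr(I)$ and
$\Gr(\gamma_s(T))$ to $\Gr(ar_s)$. So $\igeo=\mu(\Gr(I),\Gr(ar_s))$. Since $r_s$
is a reflection,
\[
\Psi_s:V\oplus V\to\overline V\oplus V,\qquad
\Psi_s(u,v)=\tfrac1{\sqrt2}\big(r_s(u-v),\,u+v\big)
\]
is a symplectic isomorphism. For any reflection $\rho$, the vector $\Psi_s(u,v)$
lies in $\Gr(\rho r_s)$ exactly when $\rho(u-v)=u+v$, that is, when
$(u,v)\in V_+(\rho)\oplus V_-(\rho)$. Taking $\rho=r_s$ and $\rho=a$, we obtain
from Properties~II and~III and from \eqref{eq:ipm}
\[
\igeo=\mu\big(V_+(r_s)\oplus V_-(r_s),\,V_+(a)\oplus V_-(a)\big)
=\igeo^++\igeo^- .
\]

\smallskip\noindent\emph{Formulas (i) and (ii).}
By \eqref{eq:ipm} and Proposition~\ref{prop},
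$\igeo^\pm=\mu(V_\pm(\widetilde b_s),V_\pm(\widetilde a))$. The Fourier transform
$\widehat x_k=n^{-1/2}\sum_j\zeta^{-jk}x_j$ is a symplectic automorphism of $V^n$,
by Parseval's identity, and \eqref{eq:tilde} becomes
\[
(\widetilde aX)^\wedge_k=a\,\widehat x_{-k},\qquad
(\widetilde b_sX)^\wedge_k=\zeta^k\,b_s\,\widehat x_{-k}.
\]
Since $\zeta^k=\zeta^{-k(n-1)}$, the pair $(\widetilde b_s,\widetilde a)$ is the
direct sum of the following blocks, where
$\widetilde\gamma_s=\mathrm{diag}(\gamma_s,\gamma_s)$:
\[
\begin{array}{lll}
\big(\gamma_s(\tau)^{-1}N\gamma_s(\tau),\ MN\big)
 &\text{on }\widehat x_0,&\\[3pt]
\big(\gamma_s(\tau)^{-1}(-N)\gamma_s(\tau),\ MN\big)
 &\text{on }\widehat x_{n/2},&\text{if $n$ is even},\\[3pt]
\big(\widetilde\gamma_s(\tau)^{-1}Q_k\widetilde\gamma_s(\tau),\ P\big)
 &\text{on }(\widehat x_k,\widehat x_{-k}),&\text{for }0<k<n/2 .
\end{array}
\]
By Property~II, a block $(g^{-1}\rho g,\sigma)$ has index
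$\mu(g^{-1}V_\pm(\rho),V_\pm(\sigma))=\mu(V_\pm(\rho),gV_\pm(\sigma))$. Summing
over the blocks by Property~III gives (i) and (ii). \qed

\begin{rem}
Each step preserves the dimension of the intersection of the two Lagrangian
subspaces at the final parameter value. The same formulas therefore hold for the
nullities.
\end{rem}

\subsection{Lagrangian systems}

The companion result \cite[Theorem~2]{HPY17} on Morse indices needs no Maslov
index. We add the standard argument for completeness. Let $\mathcal I$ be a
Hermitian form on a complex vector space $E$, for instance the second variation of
a symmetric action functional. Suppose that $\mathcal I$ is invariant under
operators $\mathcal R,\mathcal S$ with
$\mathcal R^n=\mathcal S^2=(\mathcal S\mathcal R)^2=I$. For an integer $h$ and
$0\leq k\leq n/2$ put
\[
E_h^\pm=\ker(\mathcal S\mathcal R^h\mp I),\qquad
F_{k,h}^\pm=E_h^\pm\cap
\big(\ker(\mathcal R-\zeta^k)+\ker(\mathcal R-\zeta^{-k})\big).
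\]
The operators $\mathcal S\mathcal R^h$ and $\mathcal R+\mathcal R^{-1}$ commute,
are diagonalizable with real eigenvalues, and are symmetric with respect to
$\mathcal I$. Their joint eigenspaces are the $F_{k,h}^\pm$. Hence the sums
$E=E_h^+\oplus E_h^-$ and $E_h^\pm=\bigoplus_kF_{k,h}^\pm$ are
$\mathcal I$-orthogonal. The Morse index $\mathrm n_-$ is additive over such sums
by Sylvester's law, since a finite-dimensional negative subspace lies in the sum
of its projections. Therefore
\[
\mathrm n_-(\mathcal I)
=\mathrm n_-(\mathcal I|_{E_h^+})+\mathrm n_-(\mathcal I|_{E_h^-}),\qquad
\mathrm n_-(\mathcal I|_{E_h^\pm})
=\sum_{0\leq k\leq n/2}\mathrm n_-(\mathcal I|_{F_{k,h}^\pm}).
\]

\appendix
\section{Properties of the Maslov index}\label{app}

The index $\mu$ assigns an integer to each continuous path $(\ell_1,\ell_2)$ of
pairs of Lagrangian subspaces, defined on a compact interval. No condition is
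imposed at the endpoints. For real Lagrangian subspaces it agrees with the index
of their complexifications. We have used only the following properties, for which
see \cite[Section~1]{CLM94} in the real case and \cite[Section~2.3]{BZ18} in the
complex case.

\begin{itemize}
\item[] \textbf{Property I (Homotopy invariance).} The index is unchanged by
increasing reparametrizations and by homotopies with fixed endpoints.
\item[] \textbf{Property II (Symplectic invariance).} If $\Phi:W\to W'$ is a path
of symplectic isomorphisms, then $\mu(\Phi\ell_1,\Phi\ell_2)=\mu(\ell_1,\ell_2)$.
\item[] \textbf{Property III (Symplectic additivity).}
$\mu(\ell_1\oplus\ell_1',\ell_2\oplus\ell_2')
=\mu(\ell_1,\ell_2)+\mu(\ell_1',\ell_2')$.
\item[] \textbf{Property IV (Vanishing).} If $\ell_1\cap\ell_2=0$ along the whole
path, then $\mu(\ell_1,\ell_2)=0$.
\end{itemize}

\end{document}
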